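\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rk}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Ro}{\mathring{\mathrm{R}}}
\newcommand{\Pe}{\mathcal{P}}

\title[Weak stability of Ricci flows]{Weak stability of Ricci flows with scalar curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $L^\infty$ stability of complete, possibly collapsed, Ricci flows with $|\Rm|\le A/t$ and scalar curvature bounded from below. Nothing else is assumed in dimensions two and three. In higher dimensions we use a curvature condition, implied by weakly PIC1, which may fail by a small multiple of $1/t$.
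\end{abstract}

\maketitle

\section{Introduction}

We study how a Ricci flow responds, on its whole interval of existence, to a perturbation of its initial metric that is small in $L^\infty$ only. Deruelle and Lamm \cite{DL} showed that expanding gradient Ricci solitons with positive curvature operator and quadratic curvature decay are stable in this sense. Chan, Lai and Lee \cite{ChLaLe}, and then Chan, Lavoyer and Lee \cite{CLL}, extended this to non-collapsed flows with $|\Rm|\le A/t$ and a uniform lower bound on the curvature tensor. Our aim is to remove the non-collapsing assumption and to require a uniform lower bound on the scalar curvature alone.

Throughout, $(M^n,g(t))_{t\in[0,T)}$, with $n\ge2$ and $T\le\infty$, is a smooth Ricci flow on a connected manifold, with complete time slices. The curvature of $g(0)$ may be unbounded. The DeTurck Ricci flow with background $g(t)$ is the system
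\begin{equation}\label{RDF}
\partial_t\hat g=-2\Ric(\hat g)+\mathcal L_W\hat g,\qquad W^k=\hat g^{ij}\big(\Gamma(\hat g)^k_{ij}-\Gamma(g)^k_{ij}\big).
\end{equation}
We call $h=\hat g-g$ a \emph{solution with initial value $h_0$} if $\hat g$ solves \eqref{RDF} smoothly on $M\times(0,T)$ and $h(t)\to h_0$ in $L^1_{loc}$ as $t\to0$. Norms, connections and curvatures are those of $g(t)$, and $\R$ is the scalar curvature. The curvature tensor acts on symmetric $2$-tensors by $(\Ro h)_{ij}=\Rm_{ikjl}h_{kl}$, with the sign for which $\Ro g=\Ric$. We put
\[
\lambda(x,t):=\text{the largest eigenvalue of $\Ro$ on $S^2T_x^*M$}.
\]

Here is the main result.

\begin{theo}\label{main}
For $n\ge2$ and $A\ge1$ there is $\alpha=\alpha(n,A)>0$ with the following property. Assume that on $M\times(0,T)$
\begin{equation}\label{H1}
|\Rm|\le A/t,\qquad \R\ge-\kappa,
\end{equation}
where $\kappa\ge0$, and where $\kappa=0$ and $\kappa T:=0$ if $T=\infty$. If $n\ge4$, assume also
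\begin{equation}\label{H2}
\Ric\ge-\Big(\kappa+\frac{\alpha}{t}\Big)g,\qquad 2\lambda\le\R+\kappa+\frac{\alpha}{t}.
\end{equation}
Then there are positive constants $\epsilon$, $\eta$ and $(C_{k,l})_{k,l\ge0}$, depending only on $n$, $A$ and $\kappa T$, such that the following hold.
\begin{enumerate}
\item Every $h_0$ with $\|h_0\|_{L^\infty(M,g(0))}\le\epsilon$ is the initial value of a solution with $|h|\le\eta$ on $M\times(0,T)$. The initial value is attained locally uniformly on any open set where it is continuous.
\item Any two solutions with $|h_1|,|h_2|\le\eta$ and initial values $h_{1,0},h_{2,0}$ satisfy
\[
\sup_{M\times(0,T)}t^{\frac k2+l}\,|\nabla^k\partial_t^l(h_1-h_2)|\le C_{k,l}\,\|h_{1,0}-h_{2,0}\|_{L^\infty(M,g(0))}.
\]
In particular, the solution in {\rm(1)} is unique.
\end{enumerate}
\end{theo}

The hypotheses pass to $g(t_0+\cdot)$. So if they hold for a flow coming out of a singular space, then each of its time slices is stable, with the same constants. The theorem applies to the following flows satisfying \eqref{H1}.
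\begin{enumerate}
\item[(a)] All flows in dimensions two and three.
\item[(b)] Flows which are weakly PIC1, and K\"ahler flows with nonnegative bisectional curvature, in both cases up to an error $c(\kappa+\alpha/t)$ with $c=c(n)>0$ (lemma \ref{algebra}). These include the expanders of \cite{DL} and, for a suitable $\kappa$, the flows of \cite{ChLaLe,CLL}.
\item[(c)] Flows with $|\Rm|\le a(n)/t$, where $a(n)=\min\{1,\alpha(n,1)/(n+2)\}$. By pseudolocality (\cite[Theorem 10.1]{Per}, \cite[Chapter 21]{Chow}), an immortal flow of this kind starts from every complete metric with bounded curvature, $\R\ge0$ and isoperimetric constant close enough to the Euclidean one. No sign is imposed on its Ricci curvature.
\end{enumerate}

We now discuss the hypotheses and the proof. The bound $A/t$ is necessary, and so we obtain a characterization.

\begin{coro}\label{sharp}
Let $(M^n,g(t))_{t\ge0}$ have bounded curvature on compact time intervals. Assume $\R\ge0$ if $n\le3$, and assume $\Ric\ge0$ and $2\lambda\le\R$ if $n\ge4$. Then conclusions {\rm(1)} and {\rm(2)} of theorem \ref{main} hold for some constants if and only if $\sup_{M\times(0,\infty)} t|\Rm|<\infty$.
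\end{coro}

We do not know whether \eqref{H2} can be dropped for $n\ge4$. Linearly unstable expanders exist in dimension four, but none is known with positive scalar curvature \cite{DOS}.

The proof reduces the problem to one scalar inequality. Write $\Box=\partial_t-\Delta$. A \emph{barrier of height $\Lambda$} on a time interval $I$ is a function $u\in C^{2,1}(M\times I)$ with
\[
1\le u\le\Lambda,\qquad \Box u\ge2\lambda u.
\]

\begin{theo}\label{criterion}
If $|\Rm|\le A/t$ and there is a barrier of height $\Lambda$ on $(0,T)$, then conclusions {\rm(1)} and {\rm(2)} of theorem \ref{main} hold, with constants depending only on $n$, $A$ and $\Lambda$.
\end{theo}

This criterion involves no curvature sign and no volume bound. In place of Gaussian estimates, its proof uses a Hardy inequality for the conjugate heat flow. The barrier is then found as follows.
\begin{enumerate}
\item For $n\le3$ it is a polynomial in $\sqrt{t(\R+2)}$ times an exponential in $t$, thanks to an inequality of Anderson and Chow \cite{AC}.
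\item For $n\ge4$, a volume comparison valid for collapsed flows gives barriers on the intervals $[\sigma t,t]$, of height independent of $\sigma$ when $\alpha\le\sigma/2$. The lower bound on $\R$ shows that the interval $(0,\sigma t)$ contributes little, and this yields a global barrier.
\end{enumerate}

Let us compare with earlier work. The DeTurck Ricci flow of rough metrics goes back to Simon \cite{Sim}. Euclidean space was treated by Schn\"urer, Schulze and Simon \cite{SSS} and by Koch and Lamm \cite{KL}. Short time results for backgrounds of bounded curvature are in \cite{BG,CW}. The strongest previous result we know in the present setting is \cite[Theorem 1.1]{CLL}. It gives (1), and (2) with $k=l=0$, up to time $\min\{T,1\}$, for $n\ge3$ and
\[
|\Rm|\le A/t,\qquad \operatorname{inj}(g(t))\ge\sqrt{t/A},\qquad \Rm+\operatorname{Id}\ \text{weakly PIC1}.
\]
Theorem \ref{main} removes the second assumption. For $n=3$ it replaces the third, which is then a lower Ricci bound, by a lower scalar curvature bound. For $n\ge4$ it weakens the third and admits a scaling invariant error, so that the Ricci curvature may be unbounded from below. We do not discuss analyticity, which is part of the statement in \cite{DL}. Uniqueness of the background flow itself, from singular initial data, is a different question: see \cite{FLS}.

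Several ideas are borrowed. The comparison of the Lichnerowicz equation with $\Box u=\R u$ comes from \cite{DL,ChLaLe,CLL}; see also \cite{BCW}. The inequality $2\lambda\le\R$ is due to Deruelle and Lamm for nonnegative sectional curvature, and to Zhao and Zhu \cite{ZZ} and \cite{CLL} under weakly PIC1. The inequality of \cite{AC} is central to the stability theory of Bamler and Kleiner \cite{BK}. Our volume comparison is a form of Perelman's no local collapsing theorem \cite{Per}; compare \cite{TZ,Wang}. Integral Ricci bounds from the evolution of $\R$ are used in \cite{Bam,LNN}. Weighting $|h_1-h_2|$ by a function of $|h_1|^2+|h_2|^2$ is a device found in \cite{DSS}.

Section \ref{sec-flow} recalls the equations and their local theory. Section \ref{sec-conj} constructs the measures against which we integrate. Section \ref{sec-lin} constructs the barrier, and section \ref{sec-nonlin} proves the results above. The pointwise curvature inequalities are in appendix \ref{sec-alg}.

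\section{The DeTurck Ricci flow}\label{sec-flow}

We assume $|\Rm|\le A/t$ with $A\ge1$ until the proof of corollary \ref{sharp}. Constants $c_n$ depend on $n$, and constants $C$ on $n$ and $A$ unless stated otherwise. We write $d_t$, $B_t$, $\mu_t$ and $\Vol_t$ for the distance, balls, measure and volume of $g(t)$. By lemma \ref{algebra},
\begin{equation}\label{lam}
0\le\lambda\le|\Rm|\le c_n\lambda.
\end{equation}

Put $\nabla_th=\partial_th+\Ric\circ h+h\circ\Ric$, so that $\partial_t|h|^2=2\langle\nabla_th,h\rangle$. As in \cite{Shi} and \cite[Section 2]{DL}, system \eqref{RDF} reads
\begin{equation}\label{eq-h}
\nabla_th=\hat g^{ab}\nabla_a\nabla_bh+2\Ro h+Q(h)*\Rm+\hat g^{-1}*\hat g^{-1}*\nabla h*\nabla h,
\end{equation}
where $Q$ is smooth and vanishes to second order at $0$.

Let $h_1,h_2$ be solutions with $|h_i|\le\eta\le\eta_0(n)$, where $\eta_0\le1/4$ is small. Set
\[
w=h_1-h_2,\qquad H=|h_1|^2+|h_2|^2,\qquad G^2=|\nabla h_1|^2+|\nabla h_2|^2.
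\]
Write $\hat g^{ab}\nabla_a\nabla_bh=\Delta h+\nabla_a((\hat g^{ab}-g^{ab})\nabla_bh)-\nabla_a\hat g^{ab}\nabla_bh$. Subtracting the two equations gives
\begin{equation}\label{eq-w}
\begin{gathered}
\nabla_tw=\Delta w+2\Ro w+\dv X+Y,\\
|X|\le c_n(\eta|\nabla w|+G|w|),\qquad |Y|\le c_n(G|\nabla w|+G^2|w|+\eta\lambda|w|).
\end{gathered}
\end{equation}
Pairing each equation with $2h_i$ and adding gives
\begin{equation}\label{eq-H}
\Box H\le-G^2+c_n\eta^2\lambda+\dv\Xi_0,\qquad |\Xi_0|\le c_n\eta^2G,\qquad |\nabla H|\le c_n\eta G.
\end{equation}
Here $X$ and $\Xi_0$ are smooth.

We use three standard groups of facts. None of them needs an injectivity radius bound.

\subsection{Local theory}\label{local}
Shi's estimates give $|\nabla^k\Rm|\le C_kt^{-1-k/2}$. Pulled back by an exponential map to a ball of radius $\sqrt t/C$, the flow therefore has bounded geometry at scale $\sqrt t$ during $[t/2,t]$, and local parabolic estimates apply there. For $\eta_0(n)$ small one has the following (see \cite{Shi,Sim} and \cite[Section 4]{ChLaLe}).
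\begin{enumerate}
\item[(L1)] A solution with $|h|\le\eta_0$ on $M\times(0,T)$ satisfies $|\nabla^kh|\le C_kt^{-k/2}$.
\item[(L2)] A smooth compactly supported tensor of norm less than $\eta_0$, prescribed at a time $t_0>0$, generates a solution for which $\sup_M|h(t)|$ is continuous in $t$. It can be continued as long as this supremum stays below a constant less than $\eta_0$.
\end{enumerate}
By (L1), $w$ solves a linear system with principal part $\hat g_1^{ab}\nabla_a\nabla_b$, whose coefficients obey scaling invariant bounds with all derivatives. Hence
\begin{equation}\label{sub-w}
\partial_t|w|^2\le\hat g_1^{ab}\nabla_a\nabla_b|w|^2+Ct^{-1}|w|^2,
\end{equation}
and Schauder estimates give
\begin{equation}\label{schauder}
t^{\frac k2+l}|\nabla^k\partial_t^lw|(\cdot,t)\le C(n,A,k,l)\sup_{M\times[t/2,t]}|w|.
\end{equation}

\subsection{Mean value inequality}
Let $\bar g$ be a fixed complete metric with $\Ric\ge-\Theta r^{-2}\bar g$. Let $z\ge0$ satisfy
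\[
\partial_sz\le a^{ij}\bar\nabla_i\bar\nabla_jz+\Theta r^{-1}|\bar\nabla z|+\Theta r^{-2}z\quad\text{on }\mathcal Q=B(x,r)\times[t-r^2,t],
\]
where $\Theta^{-1}\bar g^{-1}\le a\le\Theta\bar g^{-1}$ and $|\bar\nabla a|\le\Theta/r$. Moser's iteration, based on the local Sobolev inequality of \cite{SC} and put in $L^1$ form as in \cite{LS}, gives
\begin{equation}\label{moser}
z(x,t)\le C(n,\Theta)\fint_{\mathcal Q}z.
\end{equation}

\subsection{Distance distortion}\label{dist}
By \cite[Lemma 8.3]{Per} there is $\beta=\beta(n,A)$ such that, for each $x$, the function $\tilde d_s:=d_s(x,\cdot)+\beta\sqrt s$ is nondecreasing in $s$ and satisfies $\Box\tilde d\ge0$ where $d_s(x,\cdot)>\sqrt s$. The last inequality holds in the barrier sense, and hence in the sense of distributions.

\section{Conjugate heat flows}\label{sec-conj}

Put $L=1+n\sqrt A$. By the Bishop-Gromov theorem, a complete metric with Ricci curvature at least $-nA$ satisfies, with $d=d(x,\cdot)$,
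\begin{equation}\label{BG}
\int_M(1+d^k)e^{-Ld}\,d\mu\le C_k\Vol B(x,1),\qquad k\ge0.
\end{equation}

\begin{prop}\label{measures}
Let $(x,t)\in M\times(0,T)$ and $V=\Vol_tB_t(x,\sqrt t)$. There is a solution $v=e^{-f}$ of $-\partial_sv=\Delta v-\R v$ on $M\times(0,t]$ such that $\nu_s=\nu^{x,t}_s:=v\,\mu_s$ are probability measures with the following properties.
\begin{enumerate}
\item $|f(\cdot,t)-\log V-Ld_t(x,\cdot)/\sqrt t|\le C$.
\item On each $M\times[s_0,t]$ with $s_0>0$, the tensors $\nabla^kf$, $k\ge1$, are bounded. On such a set, a $C^{2,1}$ function $F$ satisfies $\frac d{ds}\int F\,d\nu_s=\int\Box F\,d\nu_s$ if $F$ and $\Box F$ grow at most polynomially. If $F$ is bounded and $\Box F\le0$, then $\int F\,d\nu_s$ is nonincreasing.
\item $\Pe:=2\Delta f-|\nabla f|^2+\R\le C/t$.
\item For every compactly supported Lipschitz function $\zeta$,
\begin{equation}\label{hardy}
\int\zeta^2|\nabla f|^2d\nu_s\le16\int|\nabla\zeta|^2d\nu_s+2\int\Big(\frac Ct-\R\Big)\zeta^2d\nu_s.
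\end{equation}
\item $\nu_s(\{\tilde d_s\ge r\})\le Ct/r^2$ for all $r>0$.
\item As $s\to0$, $\nu_s$ converges in total variation to an absolutely continuous probability measure $\nu_0$.
\end{enumerate}
\end{prop}

\begin{proof}
By scaling, let $t=1$. Average $d_1(x,\exp_y\cdot)$ over $T_yM$ against a radial bump function of radius $1/C$, as in \cite{GW}. This gives a smooth function $\varrho(y)$ with $|\varrho-d_1(x,\cdot)|\le C$ and $|\nabla^k\varrho|\le C_k$ for $k\ge1$. Let $v(\cdot,1)=e^{-L\varrho}/\int e^{-L\varrho}d\mu_1$. Then (1) follows from \eqref{BG}.

Let $v$ be the solution which is bounded on each $M\times[s_0,1]$. On this set the background has bounded curvature with all derivatives. So $e^{\pm C'(1-s)}v(\cdot,1)$ are a supersolution and a subsolution for some $C'$ depending on $s_0$, and $v$ lies between them. Local Schauder estimates, up to $s=1$, now bound $|\nabla^kv|/v$. For $\chi\in C_c^\infty(M)$,
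\[
\frac d{ds}\int\chi F\,d\nu_s=\int\Big(\chi\,\Box F+F\big(\Delta\chi-2\langle\nabla\chi,\nabla f\rangle\big)\Big)d\nu_s.
\]
Let $\xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Taking $\chi=\xi(\varrho/j)$ and $j\to\infty$ proves (2). With $F=1$ it also shows that $\nu_s(M)=1$.

Perelman's identity (the steady form of \cite[Proposition 9.1]{Per}) is
\[
(-\partial_s-\Delta)\Pe+2\langle\nabla f,\nabla\Pe\rangle=-2|\Ric+\nabla^2f|^2.
\]
Since $\Pe$ and $\nabla f$ are bounded on $M\times[s_0,1]$ and $\Pe(\cdot,1)\le C$, the maximum principle gives (3). An integration by parts gives
\[
\int\zeta^2\Pe\,d\nu_s=\int\big(\zeta^2|\nabla f|^2-4\zeta\langle\nabla\zeta,\nabla f\rangle+\R\zeta^2\big)d\nu_s
\ge\int\big(\tfrac12\zeta^2|\nabla f|^2-8|\nabla\zeta|^2+\R\zeta^2\big)d\nu_s,
\]
which proves (4).

For (5) we may assume $r>2(1+\beta)$. By section \ref{dist}, $\chi=\xi(\tilde d/r)$ satisfies $\Box\chi\le C/r^2$. Therefore
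\[
\int\chi\,d\nu_s\ge\int\chi\,d\nu_1-C/r^2\ge1-C/r^2,
\]
where the last step uses (1) and \eqref{BG}.

Finally, the background is smooth up to $s=0$ and $v$ has mass one, so local estimates extend $v$ smoothly to $s=0$. Since $\tilde d_s\ge d_0(x,\cdot)$ and $g(0)$ is complete, (5) shows that no mass escapes. This is (6).
\end{proof}

\begin{lemma}\label{mean}
Let $z\ge0$ satisfy $\partial_sz\le a^{ij}\nabla_i\nabla_jz+\Theta z/t$ on $M\times[t/2,t]$, where $\frac12g^{-1}\le a\le2g^{-1}$ and $|\nabla a|\le\Theta/\sqrt t$. Then
\[
z(x,t)\le C(n,A,\Theta)\sup_{s\in[t/2,t]}\int z(\cdot,s)\,d\nu_s^{x,s}.
\]
\end{lemma}

\begin{proof}
For $s\in[t/2,t]$ the metrics $g(s)$ and $g(t)$ are uniformly equivalent, and their connections differ by at most $C/\sqrt t$. Apply \eqref{moser} with $\bar g=g(t)$ and $r=\sqrt t/C$. The ball $B_t(x,r)$ lies in $B_s(x,\sqrt s)$ and has comparable volume. By proposition \ref{measures}(1), the average of $z(\cdot,s)$ over the latter ball is at most $C\int z\,d\nu_s^{x,s}$.
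\end{proof}

\section{Estimates for the scalar linear equation}\label{sec-lin}

\begin{theo}\label{barrier}
There is $\alpha=\alpha(n,A)\in(0,1]$ such that, under the assumptions of theorem \ref{main} with $T<\infty$, there is a barrier on $(0,T)$ whose height depends only on $n$, $A$ and $\kappa T$.
\end{theo}

It is enough to treat the case
\begin{equation}\label{normal}
T=1,\qquad\kappa\le\alpha.
\end{equation}
Indeed, after scaling, this case gives a barrier $u$ of height $\Lambda$ on $(0,T_0)$, where $T_0=\min\{T,\alpha/\kappa\}$. Let $\theta(t)$ decrease from $1$ to $0$ on $[T_0/2,3T_0/4]$. Since $2\lambda\le4A/T_0$ for $t\ge T_0/2$, the function $e^{4At/T_0}(\theta u+(1-\theta)\Lambda)$ is a barrier on $(0,T)$. Moreover $T/T_0\le\max\{1,\kappa T/\alpha\}$.

We shall use twice that every barrier can be made strict.

\begin{lemma}\label{strict}
Let $u$ be a barrier of height $\Lambda$. Put $\delta=1/(8\Lambda)$ and $\phi=(1+\delta)^{-1}\log(u-\frac12)$. Then $|\phi|\le\log(2\Lambda)$ and
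\[
\Box\phi\ge(1+\delta)\big(2\lambda+|\nabla\phi|^2\big).
\]
\end{lemma}

\begin{proof}
We have $\Box\phi=\frac{\Box u}{(1+\delta)(u-1/2)}+(1+\delta)|\nabla\phi|^2$, and $\frac u{u-1/2}\ge1+4\delta\ge(1+\delta)^2$.
\end{proof}

\subsection{Dimensions two and three}

\begin{proof}[Proof of theorem \ref{barrier} for $n\le3$]
Take $\alpha=1$ and assume \eqref{normal}. Put $S=\R+2\ge1$ and $y=\sqrt{tS}$, so that $0<y^2\le nA+2$. Then $\Box y^2=S+2t|\Ric|^2$. By lemma \ref{algebra}(2),
\begin{align*}
\Box y&\ge\frac{S+2t|\Ric|^2}{2\sqrt{tS}}\ge\sqrt2\,|\Ric|\ge\lambda,\\
\Box y^2&\ge S+2t\lambda(S-2)\ge\frac{y^2}t+2\lambda y^2-4A.
\end{align*}
Since $\lambda\le A/t$, the function $u_0=1+4y+8Ay^2$ satisfies
\[
\Box u_0-2\lambda u_0\ge2\lambda-8\lambda y+\frac{8Ay^2}t-32A^2\ge2\lambda(1-2y)^2-32A^2.
\]
As $u_0\ge1$, the function $e^{32A^2t}u_0$ is a barrier.
\end{proof}

\subsection{Volume comparison and barriers on finitely many scales}

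In the next statement the constant does not depend on the ratio $t_1/s_0$.

\begin{prop}\label{finite}
Let $0<s_0<t_1<T$ and assume $\Ric\ge-g/t_1$ on $M\times[s_0,t_1]$. Then
\begin{equation}\label{volume}
\Vol_{s_0}B_{s_0}(x,\sqrt t)\le C\Vol_tB_t(x,\sqrt t),\qquad x\in M,\quad t\in[s_0,t_1].
\end{equation}
Moreover, the bounded solution of $\Box\bar u=\R\bar u$ with $\bar u(\cdot,s_0)=1$ satisfies $e^{-n}\le\bar u\le C$ on $M\times[s_0,t_1]$.
\end{prop}

\begin{proof}
Fix $(x,t)$ and scale so that $t=1$. Then $\Ric\ge-g$ on $M\times[s_0,1]$. We use the notation of proposition \ref{measures}.

\emph{Volume.} As $\R\ge-n$, the maximum principle gives $v\le C/V$ on $M\times[s_0,1]$. So $F=f-\log V+C$ is nonnegative for a suitable $C$. Since $\Box F=-\Pe\ge-C$,
\[
\int F\,d\nu_{s_0}\le\int F\,d\nu_1+C\le C.
\]
By Markov's inequality and proposition \ref{measures}(5), there is a point $y$ with $d_{s_0}(x,y)\le C$ and $F(y,s_0)\le C$. Thus $v(y,s_0)\ge1/(CV)$. On the other hand,
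\[
\Delta v=\tfrac12\big(|\nabla f|^2+\R-\Pe\big)v\ge-Cv.
\]
Apply \eqref{moser} to the time independent function $v(\cdot,s_0)$, with $\bar g=g(s_0)$ and $r=1$. It gives $v(y,s_0)\le C/\Vol_{s_0}B_{s_0}(y,1)$. Hence $\Vol_{s_0}B_{s_0}(y,1)\le CV$, and the Bishop-Gromov theorem allows us to move the centre to $x$.

\emph{The function $\bar u$.} The lower bound follows from the maximum principle. For the upper bound, let $\omega$ be the bounded solution of $-\partial_s\omega=\Delta\omega$ on $M\times[s_0,1]$ with $\omega(\cdot,1)=Vv(\cdot,1)$. As in proposition \ref{measures}, $\omega$ and $\nabla\omega$ are $O(e^{-L\varrho})$. We may therefore integrate by parts, and find that $\int\bar u\,\omega\,d\mu_s$ is constant in $s$.

Fix $y\in M$ and put
\[
\Psi(z,s)=\exp\Big(eL\sqrt{1+e^{-2s}d_s(y,z)^2}+C(1-s)\Big).
\]
The function $e^{-s}d_s$ is nonincreasing in $s$. Together with Laplacian comparison, this gives $(\partial_s+\Delta)\Psi\le0$ in the barrier sense if $C$ is large. By the triangle inequality, $\omega\le Ce^{-Ld_1(x,y)}\Psi$ at $s=1$. Since $\omega$ is bounded and $\Psi$ is proper, this inequality persists for $s\in[s_0,1]$. Evaluating at $z=y$ and using section \ref{dist}, we get
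\[
\omega(y,s_0)\le Ce^{-Ld_1(x,y)}\le Ce^{-Ld_{s_0}(x,y)}.
\]
By \eqref{BG} and \eqref{volume},
\[
V\int\bar u\,d\nu_1=\int\omega\,d\mu_{s_0}\le C\Vol_{s_0}B_{s_0}(x,1)\le CV.
\]
Undoing the scaling, $\int\bar u\,d\nu_t^{x,t}\le C$ for all $x$ and all $t\in[s_0,t_1]$. Lemma \ref{mean} now bounds $\bar u$ for $t\ge2s_0$. For $t\le2s_0$ the maximum principle gives $\bar u\le2^{nA}$.
\end{proof}

\subsection{An integral curvature bound}

\begin{prop}\label{carleson}
There is $\alpha_0(n)>0$ such that, if $T=1$, $\R\ge-1$ and $2\lambda\le\R+\alpha_0/t$, then
\[
\int_0^{\sigma t}\int\lambda\,d\nu_s^{x,t}\,ds\le C\sigma^{1/4}\qquad\text{for all $(x,t)$ and all $\sigma\in(0,1]$}.
\]
\end{prop}

\begin{proof}
Scale so that $t=1$, which preserves the hypotheses, and write $[F]=\int F\,d\nu_s$. Since $[\,|\nabla f|^2+\R\,]=[\Pe]\le C$, we have $[\,|\nabla f|^2]\le C$. From $[\R]'=2[\,|\Ric|^2]$ and $\R\ge-1$ we get
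\begin{equation}\label{ric1}
\int_0^1[\,|\Ric|^2]\,ds\le C.
\end{equation}
In particular $s[\,|\Ric|^2]\to0$ along some sequence $s\to0$. Integrating the inequality $\Box(s|\Ric|^2)\le-2s|\nabla\Ric|^2+C|\Ric|^2$ therefore gives
\begin{equation}\label{ric2}
\int_0^1s\,[\,|\nabla\Ric|^2]\,ds\le C.
\end{equation}

By the second Bianchi identity, $\Delta\Rm$ is a linear combination of components of $\nabla^2\Ric$, plus $\Rm*\Rm$. Pair this identity with $\Rm$, integrate both sides by parts against $\nu_s$, and use Young's inequality. The result is
\[
[\,|\nabla\Rm|^2]\le c_n\big[\,|\nabla\Ric|^2+|\Rm|^3+|\Rm|^2|\nabla f|^2\big].
\]
Let $E(s)=[\,|\Rm|^2]$. Since $\Box|\Rm|^2\ge-2|\nabla\Rm|^2-c_n|\Rm|^3$, it follows that
\[
E'\ge-c_n[\,|\nabla\Ric|^2]-c_n[\,|\Rm|^3]-Cs^{-2}.
\]
By \eqref{lam} and the hypothesis, $|\Rm|\le c_n(|\R|+\alpha_0/s)$. Also $|\R||\Rm|^2\le A|\R||\Rm|/s$. So for $\alpha_0(n)$ small, Young's inequality bounds the cubic term by $E/(2s)+C[\,|\Ric|^2]/s$. Hence
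\[
(s^{3/2}E)'\ge s^{1/2}E-C\big[s|\nabla\Ric|^2+|\Ric|^2\big]-Cs^{-1/2}.
\]
Integrate from $s_0$ to $1$, discard $s_0^{3/2}E(s_0)\ge0$, and let $s_0\to0$. By \eqref{ric1} and \eqref{ric2} we obtain $\int_0^1s^{1/2}E\,ds\le C$. Finally,
\[
\int_0^\sigma[\lambda]\,ds\le\Big(\int_0^\sigma s^{-1/2}ds\Big)^{1/2}\Big(\int_0^1s^{1/2}E\,ds\Big)^{1/2}\le C\sigma^{1/4}.\qedhere
\]
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of theorem \ref{barrier} for $n\ge4$]
Let $\sigma\in(0,1/2)$ be chosen at the end, and put $\alpha=\frac12\min\{\sigma,\alpha_0\}$. No constant $C$ below depends on $\sigma$. Under \eqref{normal} we have
\[
\R\ge-1,\qquad\Ric\ge-\frac{2\alpha}tg,\qquad2\lambda\le\R+\frac{2\alpha}t.
\]
In particular proposition \ref{carleson} applies. On each interval $[\sigma t,t]$ we have $\Ric\ge-g/t$ and $2\lambda\le\R+1/t$. If $\bar u$ is given by proposition \ref{finite} on this interval, then $e^{n+s/t}\bar u(\cdot,s)$ is a barrier there, of height depending only on $n$ and $A$. Let $\delta$ and $\phi$ be associated to it by lemma \ref{strict}, and put $q=1+1/\delta$.

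Fix $s_0\in(0,1)$. Let $u$ and $Z$ be the bounded solutions on $M\times[s_0,1)$ of
\[
\Box u=2\lambda u,\quad u(\cdot,s_0)=1,\qquad\qquad\Box Z=2\lambda,\quad Z(\cdot,s_0)=0.
\]
They are $C^{2,1}$ because $\lambda$ is locally Lipschitz. With $m=\sup u<\infty$, the maximum principle gives $1\le u\le1+mZ$. By proposition \ref{carleson},
\begin{equation}\label{Z}
\int Z(\cdot,s)\,d\nu_s^{x,t}\le C(s/t)^{1/4},\qquad s_0\le s\le t.
\end{equation}
Taking $s=t$ and applying lemma \ref{mean} to $1+Z$ gives $Z\le C$ for $t\ge2s_0$. For $t\le2s_0$ this bound follows from $\lambda\le A/t$.

Fix $(x,t)$ with $t\ge s_0$, and let $s_1=\max\{s_0,\sigma t\}$. On $[s_1,t]$ the function $\ell=\log u-\phi$ satisfies
\[
\Box\ell\le|\nabla\ell+\nabla\phi|^2-(1+\delta)|\nabla\phi|^2\le q|\nabla\ell|^2.
\]
Thus $\Box e^{q\ell}\le0$, and $e^{q\ell}$ is comparable to $u^q$. By proposition \ref{measures}(2), the bound $Z\le C$ and \eqref{Z},
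\[
\int u^qd\nu_t^{x,t}\le C\int u^qd\nu_{s_1}^{x,t}\le C\Big(1+m^q\int Z\,d\nu_{s_1}^{x,t}\Big)\le C(1+m^q\sigma^{1/4}).
\]
(If $s_1=s_0$, the integral of $Z$ vanishes.) Apply lemma \ref{mean} to $u^q$ for $t\ge2s_0$, and use $u\le2^{2A}$ for $t\le2s_0$. We find
\[
m^q\le C_1(1+m^q\sigma^{1/4}),\qquad C_1=C_1(n,A)\ge1.
\]
Choose $\sigma=(2C_1)^{-4}$. Then $m^q\le2C_1$, whatever $s_0$ is. By local Schauder estimates, a subsequence of these solutions converges as $s_0\to0$ to a barrier on $(0,1)$.
\end{proof}

\section{Estimates for the nonlinear equation}\label{sec-nonlin}

\begin{prop}\label{energy}
Assume there is a barrier of height $\Lambda$ on $(0,T)$. There are $q\ge4$ and $\eta\in(0,\eta_0)$, depending only on $n$ and $\Lambda$, such that the difference $w$ of any two solutions with $|h_1|,|h_2|\le\eta$ satisfies
\[
\int|w|^qd\nu_t^{x,t}\le C(n,A,\Lambda)\int|w|^qd\nu_s^{x,t},\qquad x\in M,\quad 0<s\le t<T.
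\]
\end{prop}

\begin{proof}
In this proof $C$ depends only on $n$ and $\Lambda$, while $C_A$ may also depend on $A$. Let $\delta$ and $\phi$ be as in lemma \ref{strict}.

\emph{Step 1: a pointwise inequality.} Where $w\ne0$, set
\[
\ell=\log|w|-\phi+\frac H\eta,\qquad N=\frac{|\nabla w|}{|w|},\qquad D^2=N^2+|\nabla\phi|^2+\lambda+\frac{G^2}\eta.
\]
By \eqref{eq-w},
\[
\Box\log|w|\le2\big|\nabla\log|w|\big|^2-N^2+2\lambda+|w|^{-2}\langle w,\dv X+Y\rangle.
\]
We have $|\nabla\log|w||\le N$ and $\nabla\log|w|=\nabla\phi+\nabla\ell-\nabla H/\eta$, where $|\nabla H|/\eta\le c_nG$. Therefore
\begin{align*}
2\big|\nabla\log|w|\big|^2-N^2&\le\big(1+\tfrac\delta4\big)\big|\nabla\log|w|\big|^2-\tfrac\delta4N^2\\
&\le\big(1+\tfrac\delta2\big)|\nabla\phi|^2+C_0\big(|\nabla\ell|^2+G^2\big)-\tfrac\delta4N^2,
\end{align*}
with $C_0=C_0(n,\Lambda)$. Fix a multiple $q$ of $4$ with $q\ge\max\{C_0,8/\delta\}$. Combine these inequalities with lemma \ref{strict} and \eqref{eq-H}. Since $G\le\sqrt\eta D$, we get
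\[
\Box\ell-q|\nabla\ell|^2\le-\big(\tfrac\delta4-C\sqrt\eta\big)D^2+|w|^{-2}\langle w,\dv X\rangle+\eta^{-1}\dv\Xi_0.
\]
Put
\[
\Phi=e^{q\ell},\qquad\Xi=q\Phi\big(|w|^{-2}\langle w,X\rangle+\eta^{-1}\Xi_0\big).
\]
Then $\Phi$ is comparable to $|w|^q$, and $\Box\Phi=q\Phi(\Box\ell-q|\nabla\ell|^2)$. To move $\Phi$ inside the divergences we use
\[
|\nabla\Phi|+|w|\,\big|\nabla(\Phi|w|^{-2}w)\big|\le C\Phi D,\qquad\frac{|X|}{|w|}+\frac{|\Xi_0|}\eta\le C\sqrt\eta\,D.
\]
Since $q\delta/4\ge2$, we conclude that for $\eta$ small
\begin{equation}\label{Phi}
\Box\Phi\le-\Phi D^2+\dv\Xi,\qquad|\Xi|\le C\sqrt\eta\,\Phi D,\qquad|\nabla\Phi|\le C\Phi D.
\end{equation}
As $q$ is a multiple of $4$, the function $\Phi$ is $C^{2,1}$ on $M\times(0,T)$, and $\sqrt\Phi$ and $\Xi$ are $C^1$. Every term in \eqref{Phi} extends continuously by zero to $\{w=0\}$. So \eqref{Phi} holds everywhere.

\emph{Step 2: integration.} Let $\chi\in C_c^\infty(M)$ and $\nu_s=\nu_s^{x,t}$. We have $\partial_s(v\,\mu_s)=-(\Delta v)\mu_s$. So \eqref{Phi} and Young's inequality give
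\begin{align*}
\frac d{ds}\int\chi^2\Phi\,d\nu_s
&\le\int\Big(-\chi^2\Phi D^2+\chi^2\langle\Xi,\nabla f\rangle-2\chi\langle\nabla\chi,\nabla\Phi+\Xi+\Phi\nabla f\rangle\Big)d\nu_s\\
&\le\int\Big(-\tfrac12\chi^2\Phi D^2+C\eta\,\chi^2\Phi|\nabla f|^2+C\eta^{-1}|\nabla\chi|^2\Phi\Big)d\nu_s.
\end{align*}
Apply \eqref{hardy} to $\zeta=\chi\sqrt\Phi$. Since $-\R\le c_n\lambda\le c_nD^2$,
\[
\int\chi^2\Phi|\nabla f|^2d\nu_s\le\int\Big(C\chi^2\Phi D^2+C|\nabla\chi|^2\Phi+\frac{C_A}t\chi^2\Phi\Big)d\nu_s.
\]
We now fix $\eta=\eta(n,\Lambda)$ so small that the term in $D^2$ is absorbed. This leaves
\[
\frac d{ds}\int\chi^2\Phi\,d\nu_s\le\frac{C_A}t\int\chi^2\Phi\,d\nu_s+C\int|\nabla\chi|^2\Phi\,d\nu_s.
\]
The function $\Phi$ is bounded, and the metrics are uniformly equivalent on $[s,t]$. Integrate this inequality, and let $\chi\to1$ with $\sup|\nabla\chi|\to0$. We obtain $\int\Phi\,d\nu_t\le e^{C_A}\int\Phi\,d\nu_s$.
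\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
\emph{Lipschitz dependence.} Let $w_0=h_{1,0}-h_{2,0}$. The tensors $w(s)$ are bounded and converge to $w_0$ in $L^1_{loc}$. By proposition \ref{measures}(6), we may let $s\to0$ in proposition \ref{energy}. By \eqref{sub-w} and (L1), lemma \ref{mean} applies to $|w|^q$. Hence
\begin{equation}\label{pointwise}
|w|^q(x,t)\le C(n,A,\Lambda)\sup_{s\in[t/2,t]}\int|w_0|^q\,d\nu_0^{x,s}.
\end{equation}
Together with \eqref{schauder}, this proves (2).

\emph{Existence.} We may assume $C_{0,0}\ge1$. Put $\epsilon=\eta/(6C_{0,0})$, and let $\|h_0\|_{L^\infty}\le\epsilon$. Let $\Omega$ be the largest open set on which $h_0$ is continuous. By mollifying and cutting off, choose smooth compactly supported tensors $\gamma_j$ with $|\gamma_j|_{g(0)}\le2\epsilon$, which converge to $h_0$ in $L^2_{loc}$ and locally uniformly on $\Omega$. Then choose $t_j\downarrow0$ such that $|\gamma_j|_{g(t_j)}\le3\epsilon$.

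Let $h_j$ be the solution given by (L2) with $h_j(t_j)=\gamma_j$. The flow $g(t_j+\cdot)$ satisfies our hypotheses with the same $A$ and $\Lambda$. As long as $|h_j|\le\eta$, assertion (2), applied to $h_j$ and the zero solution, gives $|h_j|\le3C_{0,0}\epsilon=\eta/2$. By (L2), $h_j$ exists on $[t_j,T)$ and satisfies this bound throughout. By (L1), a subsequence converges locally smoothly on $M\times(0,T)$ to a solution $h$ with $|h|\le\eta/2$.

\emph{The initial value.} Fix $i$ and $\chi\in C_c^\infty(M)$, and put $F=\chi^2|h_j-\gamma_i|^2$. On the support of $\chi$ the background is smooth up to $t=0$, and $|h_j-\gamma_i|\le2\eta$ for small $t$. If $\eta_0$ is small, \eqref{eq-h} and Young's inequality give, for these times,
\begin{gather*}
\partial_tF-\hat g_j^{ab}\nabla_a\nabla_bF\le-\tfrac12\chi^2|\nabla h_j|^2+C',\\
\Big|\int\hat g_j^{ab}\nabla_a\nabla_bF\,d\mu_t\Big|\le c_n\int|\nabla h_j||\nabla F|\,d\mu_t\le\frac12\int\chi^2|\nabla h_j|^2d\mu_t+C'.
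\end{gather*}
Here $C'$ depends on $\chi$, $\gamma_i$ and the background, but not on $j$. So $\sup_MF$ and $\int F\,d\mu_t$ increase by at most $C'(t-t_j)$, after enlarging $C'$. Letting $j\to\infty$,
\[
\int\chi^2|h(t)-\gamma_i|^2d\mu_t\le\int\chi^2|h_0-\gamma_i|^2d\mu_0+C't.
\]
The same inequality holds for the suprema if $\chi$ is supported in $\Omega$. Let $t\to0$ and then $i\to\infty$. This shows that $h(t)\to h_0$ in $L^2_{loc}$, and locally uniformly on $\Omega$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For $T<\infty$, combine theorems \ref{barrier} and \ref{criterion}. For $T=\infty$ we have $\kappa=0$, so the constants are the same on all finite intervals. By uniqueness, the solutions on these intervals agree.
\end{proof}

\begin{rk}
Let $\kappa=0$ and $T=\infty$. The maximum principle gives $v\le C/V$, so \eqref{pointwise} implies
\[
|w|^q(x,t)\le C\|w_0\|_{L^q}^q\big/\Vol_tB_t(x,\sqrt t).
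\]
Suppose that $\inf_x\Vol_tB_t(x,\sqrt t)\to\infty$ as $t\to\infty$, as for the expanders of \cite{DL}. If $h_0$ tends to zero at infinity, then $\|h(t)\|_{L^\infty}\to0$. To see this, split the integral in \eqref{pointwise} along the sets $\{|h_0|>\tau\}$, $\tau>0$, which have finite volume.
\end{rk}

\begin{proof}[Proof of corollary \ref{sharp}]
One implication is theorem \ref{main}. Conversely, assume (1) and (2). For small $\tau>0$, let $h$ be the solution with initial value $\tau g(0)$. It is continuous up to $t=0$, and $|h|\le C_{0,0}\sqrt n\,\tau$.

As observed in \cite{DL}, the tensor $\bar h=g+2t\Ric$ solves $\nabla_t\bar h=\Delta\bar h+2\Ro\bar h$. Fix $t_1>0$. By Shi's estimates, $\bar h$, $\nabla\bar h$ and $\nabla^2\bar h$ are bounded on $M\times[0,t_1]$. The tensor $e=h-\tau\bar h$ is $O(\tau)$ there, and by \eqref{eq-h}
\[
\big|\nabla_te-\hat g^{ab}\nabla_a\nabla_be\big|\le C'\big(|e|+|\nabla e|^2+\tau^2\big),
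\]
with $C'$ independent of $\tau$. For small $\tau$ it follows that
\[
(\partial_t-\hat g^{ab}\nabla_a\nabla_b)|e|^2\le C''(|e|^2+\tau^4).
\]
Since $e(0)=0$, the maximum principle gives $e=O(\tau^2)$ on $M\times[0,t_1]$. Dividing by $\tau$ and letting $\tau\to0$, we find $|\bar h(t_1)|\le C_{0,0}\sqrt n$. As $t_1$ is arbitrary, $t|\Ric|$ is bounded. Finally, $|\Rm|\le c_n|\Ric|$. This is automatic for $n\le3$, and follows from $|\Rm|\le c_n\lambda$ and $2\lambda\le\R$ for $n\ge4$.
\end{proof}

\appendix

\section{Curvature inequalities}\label{sec-alg}

\begin{lemma}\label{algebra}
Let $\Rm$ be an algebraic curvature tensor on $\mathbb R^n$, with sectional curvature $K$.
\begin{enumerate}
\item $0\le\lambda\le|\Rm|\le c_n\lambda$.
\item If $n\le3$, then $\lambda\le\sqrt2|\Ric|$ and $\lambda\R\le|\Ric|^2$.
\item We have $\Ric\ge0$ and $2\lambda\le\R$ in each of the following cases:
\begin{enumerate}
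\item $n\ge3$ and $K(e_1,e_2)+K(e_1,e_3)\ge0$ for all orthonormal triples, which holds under weakly PIC1;
\item $\Rm$ is K\"ahler with nonnegative bisectional curvature.
\end{enumerate}
\end{enumerate}
\end{lemma}

The second inequality in (2) is that of \cite{AC}, and the weakly PIC1 case of (3) is in \cite{ZZ,CLL}. Since $\lambda$ is subadditive, if $\Rm$ satisfies (a) or (b) after adding $\tau$ times the curvature tensor of the sphere or of complex projective space, then $\Ric\ge-c_n\tau g$ and $2\lambda\le\R+c_n\tau$.

\begin{proof}
If $h$ has eigenvalues $m_i$ in an orthonormal frame $(e_i)$, then
\[
\langle\Ro h,h\rangle=\sum_{i\ne j}K_{ij}m_im_j,\qquad K_{ij}=K(e_i,e_j).
\]

(1) The Cauchy-Schwarz inequality gives $\lambda\le|\Rm|$. The quadratic form of $\Ro$ vanishes on the tensors $e\otimes e$, so $\lambda\ge0$. If $\lambda=0$, these tensors lie in the kernel of $\Ro$. They span the symmetric tensors, so $\Ro=0$ and $\Rm=0$. Compactness of the unit sphere now gives $|\Rm|\le c_n\lambda$.

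(2) For $n=2$ we have $\lambda=|K|$ and the claim is immediate. Let $n=3$ and $|h|=1$. Put $k=(K_{23},K_{13},K_{12})$ and $p=2(m_2m_3,m_1m_3,m_1m_2)$. Then
\[
\langle\Ro h,h\rangle=k\cdot p,\qquad|p|^2\le\tfrac43,\qquad|\Ric|^2\ge\tfrac14\R^2+|k|^2.
\]
This gives the first inequality. The second is trivial if $\R\le0$, so we may normalize $\R=2$, that is $\sum k_i=1$. Then
\begin{align*}
|\Ric|^2-\R\,k\cdot p&\ge1+|k-p|^2-|p|^2\ge1+\tfrac13\big(1-\textstyle\sum p_i\big)^2-|p|^2\\
&=\tfrac43\sum_{\rm cyclic}m_1^2(m_1-m_2)(m_1-m_3),
\end{align*}
which is nonnegative by Schur's inequality.

(3) In both cases $\Ric\ge0$ follows by summation.

(a) We have $\R|h|^2-2\langle\Ro h,h\rangle=2\sum_{i<j}K_{ij}W_{ij}$, where $W_{ij}=|h|^2-2m_im_j\ge0$. For distinct $i,j,k$,
\[
W_{ik}+W_{jk}-W_{ij}\ge(m_i+m_j-m_k)^2\ge0.
\]
If $K_{ij}<0$, then $K_{ik},K_{jk}\ge|K_{ij}|$ for all $k\ne i,j$. Hence
\[
|K_{ij}|W_{ij}\le\frac1{n-2}\sum_{k\ne i,j}\big(K_{ik}W_{ik}+K_{jk}W_{jk}\big).
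\]
The pairs with $K_{ij}<0$ are disjoint. When we sum over them, each pair occurs on the right at most twice, and at most once if $n=3$. So $\sum_{i<j}K_{ij}W_{ij}\ge0$.

(b) The operator $\Ro$ preserves the $J$-invariant and the $J$-anti-invariant tensors. We may thus assume that $h$ has eigenvalues $m_a$ and $\pm m_a$ in a unitary frame $(e_a,Je_a)$. Put $H_a=K(e_a,Je_a)$ and $b^\pm_{ab}=K(e_a,e_b)\pm K(e_a,Je_b)$. Then $H_a\ge0$, $b^+_{ab}\ge0$ and
\[
\langle\Ro h,h\rangle=\pm2\sum_aH_am_a^2+2\sum_{a\ne b}b^\pm_{ab}m_am_b,\qquad\R=2\sum_aH_a+2\sum_{a\ne b}b^+_{ab}.
\]
For the sign $+$, the claim follows from $2m_am_b\le|h|^2$. For the sign $-$, note that the bisectional curvature of $e_a+re_b$ and $e_a-re_b$ equals $H_a+2r^2b^-_{ab}+r^4H_b$. Replacing $e_b$ by $Je_b$ changes the sign of $b^-_{ab}$. Hence $|b^-_{ab}|\le\sqrt{H_aH_b}$, and
\[
\langle\Ro h,h\rangle\le2\Big(\sum_a\sqrt{H_a}\,|m_a|\Big)^2\le|h|^2\sum_aH_a\le\tfrac12\R|h|^2.\qedhere
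\]
\end{proof}

\begin{thebibliography}{ChLaLe}

\bibitem[AC]{AC} G. Anderson and B. Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on 3-manifolds}, Calc. Var. Partial Differential Equations 23 (2005).

\bibitem[Bam]{Bam} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[BCW]{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).

\bibitem[BK]{BK} R. Bamler and B. Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. 228 (2022).

\bibitem[BG]{BG} P. Burkhardt-Guim, \emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow}, Geom. Funct. Anal. 29 (2019).

\bibitem[CW]{CW} J.-B. Cai and B. Wang, \emph{The Ricci-DeTurck flow on complete manifolds}, arXiv:2603.22834.

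\bibitem[ChLaLe]{ChLaLe} P.-Y. Chan, Y. Lai and M.-C. Lee, \emph{Higher-dimensional flying wing steady Ricci solitons}, arXiv:2510.23005.

\bibitem[CLL]{CLL} P.-Y. Chan, L. Lavoyer and M.-C. Lee, \emph{Weak stability of Ricci flow with almost WPIC1 curvature}, arXiv:2611.16910.

\bibitem[Cho]{Chow} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part III}, Amer. Math. Soc., 2010.

\bibitem[DL]{DL} A. Deruelle and T. Lamm, \emph{Weak stability of Ricci expanders with positive curvature operator}, Math. Z. 286 (2017), arXiv:1601.00325.

\bibitem[DOS]{DOS} A. Deruelle, T. Ozuch and F. Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, arXiv:2611.16976.

\bibitem[DSS]{DSS} A. Deruelle, F. Schulze and M. Simon, \emph{On the regularity of Ricci flows coming out of metric spaces}, J. Eur. Math. Soc. 24 (2022).

\bibitem[FLS]{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

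\bibitem[GW]{GW} R. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[KL]{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012).

\bibitem[LNN]{LNN} M.-C. Lee, A. Naber and R. Neumayer, \emph{$d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, Geom. Topol. 27 (2023).

\bibitem[LS]{LS} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984).

\bibitem[Per]{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[SC]{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem[SSS]{SSS} O. Schn\"urer, F. Schulze and M. Simon, \emph{Stability of Euclidean space under Ricci flow}, Comm. Anal. Geom. 16 (2008).

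\bibitem[Shi]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem[Sim]{Sim} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002).

\bibitem[TZ]{TZ} G. Tian and Z. Zhang, \emph{Relative volume comparison of Ricci flow and its applications}, arXiv:1802.09506.

\bibitem[Wan]{Wang} B. Wang, \emph{The local entropy along Ricci flow. Part A: the no-local-collapsing theorems}, Camb. J. Math. 6 (2018).

\bibitem[ZZ]{ZZ} Z. Zhao and X. Zhu, \emph{Rigidity of the Bryant Ricci soliton}, preprint, 2022.

\end{thebibliography}

\end{document}
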